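\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{no}[theorem]{\S}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
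\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Critical integrability exponents of Siegel-Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Hartnick gave sufficient conditions for the Siegel-Radon transform of a cross section with return times in an approximate lattice to be integrable or bounded. We show that, for every $p\in[1,\infty]$, membership in $L^p$ depends only on the approximate lattice and the subgroup, not on the dynamical system. We also show that their condition for $p=1$ is necessary.

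For arithmetic approximate lattices in semisimple groups we bound the critical exponent from both sides, by a local and a global version of one explicit invariant. The bounds agree unless a certain projective variety violates the Hasse principle. They give the exact range of $p$, endpoint included, for all reductive subgroups and for all horospherical subgroups of split groups. This also answers a question of Pfitscher in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The Siegel transform on the space of unimodular lattices in $\R^n$, $n\geq 3$, has finite moments precisely of the orders $p<n$, and its use in counting problems rests on these moments. Bj\"orklund and Hartnick \cite{BH} extended the transform to cross sections of probability preserving actions, in particular to hulls of approximate lattices. Their integrability criterion gives one sufficient condition for $p=1$ and one for $p=\infty$. In the non-uniform case it leaves open all intermediate exponents, including $p=2$. In this article we
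\begin{itemize}
\item replace this criterion by a necessary and sufficient one, valid for all $p$ and all unimodular lcsc groups;
\item translate it, for arithmetic approximate lattices in semisimple groups, into inequalities between weights;
\item compute the resulting critical exponents in examples, some of which appear to be new even for lattices.
\end{itemize}

\subsection{Induced systems and their counting functions}
We fix a unimodular lcsc group $G$ and a closed unimodular subgroup $H$, and write $\pi:G\to H\backslash G$ for the quotient map.

\begin{no}
Let $X$ be a standard Borel $G$-space with an invariant probability measure $\mu$, and let $Z\subset X$ be a Borel set with $G.Z=X$. Put
\[
Z_x:=\{g\in G\mid g.x\in Z\}\quad\text{and}\quad \Lambda(Z):=\bigcup_{z\in Z}Z_z .
\]
The cross section $Z$ is \emph{separated} if $e$ is isolated in $\Lambda(Z)$. The \emph{Siegel-Radon transform} of the induced cross section $H.Z$ is $Sf(x):=\sum_{c\in\pi(Z_x)}f(c)$. Its size is governed by the functions
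\[
n_L(x):=|\pi(Z_x)\cap L|\qquad(L\subset H\backslash G\text{ compact}).
\]
We call $(X,Z,\mu)$ \emph{$p$-integrable} if all $n_L$ lie in $L^p(X,\mu)$. Equivalently, $S$ maps $C_c(H\backslash G)$ into $L^p(X,\mu)$.
\end{no}

\begin{no}
A \emph{discrete approximate subgroup} is a symmetric, locally finite set $\Lambda\subset G$ containing $e$ such that $\Lambda^2\subset\Lambda E$ for a finite set $E$. It is an \emph{approximate lattice} if $G=\Lambda\cF$ for a set $\cF$ of finite measure. It is \emph{relatively dense} if $\cF$ can be taken compact. We call $(X,Z,\mu)$ a \emph{$\Lambda$-system} if $\Lambda(Z)\subset\Lambda$. For instance, the hull of a subset of $\Lambda$, with any invariant probability measure, is a $\Lambda^2$-system.

The criterion of \cite[Section 1.5]{BH} reads as follows. If $\Lambda$ and $\Lambda\cap H$ are approximate lattices in $G$ and $H$, then every $\Lambda$-system is $1$-integrable. If both are relatively dense, then it is $p$-integrable for all $p$.
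\end{no}

\subsection{A criterion for all exponents}
A \emph{fundamental set} for $\Lambda$ is a Borel set $\cF\subset G$ with $\Lambda^2\cF=G$ and $\cF\cF^{-1}\cap\Lambda^2=\{e\}$. Such sets always exist. We define
\[
N_L(g):=|\pi(\Lambda^3g)\cap L|\qquad(g\in G).
\]

\begin{mainthm}[General criterion]\label{ThmA}
Let $\Lambda$ be a discrete approximate subgroup of $G$ with fundamental set $\cF$, and let $(X,Z,\mu)$ be a $\Lambda$-system.
\begin{enumerate}[(i)]
\item There is $C>0$ such that, for all $p\in[1,\infty]$ and all compact $L\subset H\backslash G$,
\[
C^{-1}\|N_L\|_{L^p(\cF)}\leq\|n_L\|_{L^p(X,\mu)}\leq C\|N_L\|_{L^p(\cF)}.
\]
In particular, either all $\Lambda$-systems are $p$-integrable or none is.
\item The system is $1$-integrable if and only if $\Lambda^2\cap H$ is an approximate lattice in $H$.
\item If $\Lambda^2\cap H$ is relatively dense in $H$, then every $n_L$ is bounded.
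\end{enumerate}
\end{mainthm}

Thus thinning a $\Lambda$-system can neither destroy nor create integrability. The first of these two statements, and a one-way transfer from lattices to cut-and-project sets, are proved in \cite[Sections 5.4 and 7.7]{BH}. Part (iii) is a small variant of \cite[Section 5.2]{BH}, where $Z$ is assumed cocompact.

\subsection{Arithmetic approximate lattices}

\begin{no}
Let $K$ be a number field with adele ring $\A$, and let $\bG$ be a connected semisimple $K$-group. Let $\bH<\bG$ be a connected $K$-subgroup without non-trivial $K$-characters, with unipotent radical $\bU$. Lie algebras are written $\fg,\fh,\fu$, and $\fl:=\fh/\fu$.

Fix a non-empty finite set $\Sigma$ of places. Let $G$ and $H$ be the products of the groups $\bG(K_v)$ and $\bH(K_v)$ over $v\in\Sigma$, and write $\bG(\A)=G\times G'$ and $\bH(\A)=H\times H'$. Every compact symmetric identity neighbourhood $W\subset G'$ defines a discrete approximate subgroup
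\[
\Lambda_W:=\mathrm{pr}_G\big(\bG(K)\cap(G\times W)\big).
\]
An \emph{arithmetic system} is a $\Lambda_W$-system for some $W$. This covers quotients of $G$ by arithmetic lattices, hulls of arithmetic cut-and-project sets and of their measured subsets, and the thinnings of all these.
\end{no}

\begin{no}
If a cocharacter $\lambda$ acts on a vector space $V$ with weight spaces $V_j$, we put
\[
\tr_V(\lambda):=\sum_j j\dim V_j\quad\text{and}\quad\rho_V(\lambda):=\sum_{j>0}j\dim V_j .
\]
Let $F$ be $K$ or a completion $K_v$. An \emph{$F$-pair} $(\lambda,\bQ)$ consists of a $K$-cocharacter $\lambda$ of $\bH$ and a $\bG(F)$-conjugate $\bQ$ of a parabolic $K$-subgroup of $\bG$, such that $\bQ$ contains the image of $\lambda$ and $\tr_{\fg/\fq}(\lambda)>0$. We define
\begin{equation}\label{DefTheta}
\vartheta(F):=\min_{(\lambda,\bQ)}\ \frac{\rho_{\fh/(\fu\cap\fq)}(\lambda)}{\tr_{\fg/\fq}(\lambda)},
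\end{equation}
with $\min\emptyset=\infty$. The minimum is attained (Lemma \ref{Finite}), and $0<\vartheta(K_v)\leq\vartheta(K)$.
\end{no}

\begin{mainthm}[Local and global bounds]\label{ThmB}
Let $1\leq p<\infty$.
\begin{enumerate}[(i)]
\item If $1-\frac1p<\vartheta(K_v)$ for some place $v$, then every arithmetic system is $p$-integrable.
\item If $1-\frac1p\geq\vartheta(K)$, then no arithmetic system is $p$-integrable.
\end{enumerate}
\end{mainthm}

The pairs which obstruct $p$-integrability are parametrized by a projective $K$-variety (Remark \ref{Hasse}). Theorem \ref{ThmB} settles the question unless this variety has points over every completion but none over $K$. In the two main classes of examples this does not happen.

\begin{mainthm}[Exact exponents]\label{ThmC}
Let $1\leq p<\infty$, and consider an arithmetic system.
\begin{enumerate}[(i)]
\item Suppose that $\bH$ is reductive. Then the system is $p$-integrable if and only if
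\begin{equation}\label{Reductive}
(p-1)\,\rho_{\fg/\fh}(\lambda)<\rho_\fh(\lambda)\quad\text{for all non-trivial $K$-cocharacters $\lambda$ of $\bH$.}
\end{equation}
\item Suppose that a maximal $K$-split torus $\bT$ of $\bG$ normalizes $\bH$, and that $\bG$ has the same rank over $K$ as over some $K_v$. Then the system is $p$-integrable if and only if $1-\frac1p<\vartheta(K)$. Moreover, the minimum defining $\vartheta(K)$ is attained with $\lambda$ in $\bT$ and with one of the finitely many $\bQ\supset\bT$.
\item For arbitrary $\bH$, condition \eqref{Reductive} is necessary for $p$-integrability. It becomes sufficient if $\rho_\fh$ is replaced by $\rho_\fl$.
\end{enumerate}
\end{mainthm}

The rank condition in (ii) holds for split groups and, by Hasse-Minkowski, for special orthogonal groups. The normalizer condition holds whenever $\bH$ is horospherical, i.e.\ contains the unipotent radical of a minimal parabolic $K$-subgroup and is normalized by that parabolic subgroup. Note that the exponents do not depend on $\Sigma$ or $W$.

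\begin{maincor}\label{CorD}
Every arithmetic system is $p$-integrable for some $p>1$. If $\bG$ is almost $K$-simple and $\bH\neq\bG$, then the following are equivalent:
\begin{enumerate}[(a)]
\item $\bH$ has no non-trivial $K$-cocharacter;
\item $\Lambda_W\cap H$ is relatively dense in $H$ for some $W$;
\item the system is $\infty$-integrable;
\item the system is $p$-integrable for all $p<\infty$.
\end{enumerate}
\end{maincor}

\begin{example}\label{Table}
Over every number field, arithmetic systems for the following pairs are $p$-integrable exactly in the range shown.
\[
\begin{array}{l|l|l}
\bG&\bH&\text{range}\\ \hline
\SL_n&(\SL_{n_1}\times\dots\times\SL_{n_s})\ltimes\bU&p<n/(n-m)\\
\Sp_{2n},\ n\geq2&\SL_n\ltimes\Sym^2&p<2\\
\SO_d,\ d\geq4&\SO_{d-1}\text{ of Witt index }r\geq1&p<d-1-r\\
\text{split }\mathrm G_2&\SL_2\ltimes\bU\text{ (long root $\SL_2$)}&p<5/2
\end{array}
\]
In the first, second and fourth rows, $\bH$ is the derived group of a proper parabolic subgroup. In the first row we assume that some $n_i\geq 2$, and $m$ is the least such $n_i$. The block sizes $(1,n-1)$ give the classical range $p<n$.
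\end{example}

\subsection{Earlier work and what remains open}

\begin{no}
Apart from \cite{BH}, the closest work is that of Pfitscher \cite{Pf}, who considers arithmetic lattices and stabilizers of highest weight vectors. He characterizes integrability and boundedness, and obtains $L^{1+\eps}$ for some $\eps>0$. He also proves a necessary condition for square-integrability and asks whether it is sufficient. The second row of Example \ref{Table} shows that it is not (Remark \ref{Question}). That square-integrability can fail for lattices goes back to \cite[Appendix 2]{DRS}.

Condition \eqref{Reductive} is a non-linear relative of Weil's convergence criterion for theta integrals \cite{Weil}. The functions $\rho_V$ are those of Benoist and Kobayashi \cite{BK}, whose temperedness criterion for reductive homogeneous spaces is the opposite inequality $\rho_\fh\leq\rho_{\fg/\fh}$.
\end{no}

\begin{no}
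Theorem \ref{ThmA} uses the transverse measures of \cite{BHK}, fundamental sets as in \cite[Appendix A]{Hr}, and a recurrence argument of Khintchine type. Machado \cite{Ma} combines similar tools to prove a Meyer-type theorem.

Theorem \ref{ThmB}(i) uses height functions in the sense of \cite{EMM,EM}. Optimal contraction rates for a full horospherical subgroup appear in \cite{KKLM}, and the counting of Bowen balls along itineraries appears in \cite{EK}. The main new step is Proposition \ref{Local}, which bounds the rate for an arbitrary unipotent subgroup in terms of stabilizers of fixed points in flag varieties.
\end{no}

\begin{no}
One would like $1-\frac1p<\vartheta(K)$ to be the exact criterion for every $\bH$. We do not prove this. Outside the cases of Theorem \ref{ThmC}, exponents with $\sup_v\vartheta(K_v)\leq1-\frac1p<\vartheta(K)$ remain undecided, and we do not know whether such exponents occur.
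\end{no}

\subsection{Organization of the article}
Section \ref{SecGeneral} proves Theorem \ref{ThmA}. Section \ref{SecArith} uses it to reduce the arithmetic case to adelic theta series. Sections \ref{SecNec} and \ref{SecSuff} prove the two halves of Theorem \ref{ThmB}. Section \ref{SecExplicit} derives Theorem \ref{ThmC}, Corollary \ref{CorD} and the examples.

\section{Independence of the dynamical system}\label{SecGeneral}

In this section $\Lambda$ is a discrete approximate subgroup and $(X,Z,\mu)$ is a $\Lambda$-system. Haar measures are normalized so that $m_G$ disintegrates into $m_H$ and $m_{H\backslash G}$.

\subsection{Fundamental sets}

\begin{no}
For each $j$ there is a finite set $E_j$ with $\Lambda^j\subset\Lambda E_j$. Hence $\Lambda^j$ is locally finite. Put $c_j:=|E_j|$. If $AA^{-1}\cap\Lambda^2=\{e\}$, then $A$ meets each set $\Lambda g$ at most once, so
\begin{equation}\label{Packing}
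|\Lambda^jg\cap A|\leq c_j\qquad(g\in G).
\end{equation}
For a countable symmetric set $D$ and Borel sets $A,A'$ we also have
\begin{equation}\label{Exchange}
\int_A|Dg\cap A'|\dd g=\sum_{d\in D}m_G(dA\cap A')=\int_{A'}|Dg\cap A|\dd g .
\end{equation}
\end{no}

\begin{lemma}\label{Fund}
Let $D$ be a countable symmetric subset of an lcsc group $G$, and suppose that $e$ is an isolated point of $D$. Then there is a Borel set $\cF$ with $D\cF=G$ and $\cF\cF^{-1}\cap D=\{e\}$.
\end{lemma}
\begin{proof}
Choose a non-empty open set $V$ with $VV^{-1}\cap D=\{e\}$, and cover $G$ by sets $Vg_1,Vg_2,\dots$. Let $\cF$ be the union of the sets $\cF_i:=Vg_i\setminus D(\cF_1\cup\dots\cup\cF_{i-1})$.
\end{proof}

\subsection{Comparison of counting functions}

\begin{no}
The cross section $Z':=\Lambda^3.Z$ has return times in $\Lambda^7$, so it is separated. By \cite{BHK} (see also \cite[Sections 2.1 and 4.2]{BH}) it carries a finite measure $\nu$ such that, for all Borel functions $\phi\geq0$,
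\begin{equation}\label{Campbell}
\int_X\sum_{g\in Z'_x}\phi(g,g.x)\dd\mu(x)=\int_G\int_{Z'}\phi(g,z)\dd\nu(z)\dd g .
\end{equation}
Applying this to product functions gives $\nu(g.A)=\nu(A)$ whenever $A$ and $g.A$ lie in $Z'$. It also gives $\beta:=\nu(Z)>0$, since no $Z_x$ is empty. We put
\[
M:=\nu(Z'),\qquad\delta:=\frac{\beta^2}{2M},\qquad D:=\{g\in\Lambda\mid\nu(Z\cap g^{-1}.Z)\geq\delta\}.
\]
We will repeatedly use that $Z_x\subset\Lambda g_0$ for every $g_0\in Z_x$. In particular $\beta\, m_G(\cF)=\int|Z_x\cap\cF|\dd\mu\leq1$, so $\cF$ has finite measure.
\end{no}

\begin{lemma}\label{Popular}
There is a finite set $E\subset\Lambda^3$ with $\Lambda^3\subset DE$.
\end{lemma}
\begin{proof}
Suppose that $f_1,\dots,f_n\in\Lambda^3$ satisfy $\nu(f_i^{-1}.Z\cap f_j^{-1}.Z)<\delta$ for $i\neq j$. The Cauchy-Schwarz inequality, applied to the sum of the indicator functions of the sets $f_i^{-1}.Z\subset Z'$, gives $(n\beta)^2\leq M(n\beta+n^2\delta)$. Hence $n\leq2M/\beta$.

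Let $E$ be a maximal family of this kind. For $g\in\Lambda^3$ there is $f\in E$ with $\nu(g^{-1}.Z\cap f^{-1}.Z)\geq\delta$. Translating by $f$ gives $\nu(Z\cap(gf^{-1})^{-1}.Z)\geq\delta$. In particular $gf^{-1}$ is a return time of $Z$, and so $gf^{-1}\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(i)]
Since $\mu$ and $m_G|_\cF$ are finite, it suffices to treat $p<\infty$ with a constant independent of $p$.

Given $x\in X$, choose $g_0\in Z_x$ and then $g\in\cF$ with $g_0\in\Lambda^2g$. Then $g\in Z'_x$ and $Z_x\subset\Lambda^3g$. Hence
\[
n_L(x)^p\leq\sum_{g\in Z'_x\cap\cF}N_L(g)^p ,
\]
and \eqref{Campbell} yields $\|n_L\|_p\leq M^{1/p}\|N_L\|_{L^p(\cF)}$.

For the converse, put $N^D(g):=|\pi(Dg)\cap L|$. We have $Z_{g^{-1}.z}=Z_zg$, and each $d\in D$ lies in $Z_z$ for a set of $z\in Z$ of measure at least $\delta$. Summing over the cosets in $\pi(Dg)\cap L$ gives
\[
\delta N^D(g)\leq\int_Zn_L(g^{-1}.z)\dd\nu(z).
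\]
Let $f\in E$. By H\"older's inequality and \eqref{Campbell},
\begin{align*}
\delta^p\int_{\cF}N^D(fg)^p\dd g&\leq\beta^{p-1}\int_{f\cF}\int_Zn_L(g^{-1}.z)^p\dd\nu(z)\dd g\\
&=\beta^{p-1}\int_X|Z_x\cap f\cF|\,n_L(x)^p\dd\mu(x).
\end{align*}
Since $f^{-1}Z_x\subset\Lambda^4g_0$, we have $|Z_x\cap f\cF|\leq c_4$ by \eqref{Packing}. Finally, $N_L(g)\leq\sum_{f\in E}N^D(fg)$ by Lemma \ref{Popular}. Therefore
\[
\|N_L\|_{L^p(\cF)}\leq|E|\,\delta^{-1}\beta^{1-1/p}c_4^{1/p}\,\|n_L\|_p .\qedhere
\]
\end{proof}

\subsection{The extreme exponents}

\begin{proof}[Proof of Theorem \ref{ThmA}(ii) and (iii)]
Put $\Lambda_H:=\Lambda^2\cap H$. Each non-empty set $\Lambda f\cap H$ lies in a right translate of $\Lambda_H$. Since $\Lambda_H^2\subset\Lambda E_4\cap H$, it follows that $\Lambda_H$ is a discrete approximate subgroup of $H$.

Let $\cF_H\subset H$ be given by Lemma \ref{Fund} for $\Lambda_H$. If $\Lambda_H\cF'=H$, then \eqref{Exchange} in $H$ and \eqref{Packing} give $m_H(\cF_H)\leq c_2\,m_H(\cF')$. So $\Lambda_H$ is an approximate lattice if and only if $m_H(\cF_H)<\infty$.

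Let $s$ be a Borel section of $\pi$ and put $A:=\cF_H\,s(L)$, so that $m_G(A)=m_H(\cF_H)\,m_{H\backslash G}(L)$. Every coset in $\pi(\Lambda^3g)\cap L$ meets $\Lambda^5g\cap A$. By \eqref{Packing}, every coset contains at most $c_3$ points of $\Lambda^3g\cap A$. Thus
\[
c_3^{-1}|\Lambda^3g\cap A|\leq N_L(g)\leq|\Lambda^5g\cap A| .
\]
We integrate over $\cF$, using \eqref{Exchange} and the bounds $1\leq|\Lambda^jg\cap\cF|\leq c_j$ for $j\geq2$. This gives
\[
c_3^{-1}m_G(A)\leq\|N_L\|_{L^1(\cF)}\leq c_5\,m_G(A),
\]
and (ii) follows from (i).

For (iii), write $H=\Lambda_HC$ and $L\subset\pi(B)$ with $C$ and $B$ compact. Each coset in $\pi(Z_x)\cap L$ meets $\Lambda^2Z_x\cap CB$. The quotient of any two points of this set lies in the finite set $\Lambda^5\cap CB(CB)^{-1}$, whose cardinality therefore bounds $n_L$.
\end{proof}

\section{Arithmetic systems and theta series}\label{SecArith}

From now on we work in the arithmetic setting, and we put $\Gamma:=\bG(K)$ and $\theta:=1-\frac1p$. Absolute values are normalized so that the product formula holds. For a $K$-group $\bM$ we write $[\bM]:=\bM(K)\backslash\bM(\A)$. If $A\subset\bM(\A)$, then $\vol_\bM(A)$ denotes the measure of the image of $A$ in $[\bM]$.

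\subsection{Reduction theory}

\begin{no}\label{Reduction}
Let $\bM$ be a connected reductive $K$-group without non-trivial $K$-characters. Fix a maximal $K$-split torus $\bS_0$ and a minimal parabolic $K$-subgroup $\bP_0\supset\bS_0$, with simple roots $\Delta$. Fix also a maximal compact subgroup $\cK=\prod\cK_v$ with $\bM(\A)=\bP_0(\A)\cK$.

Let $\xi:\bM(\A)\to X_*(\bS_0)\otimes\R$ be the Harish-Chandra map. Thus $e^{\chi(\xi(yk))}=|\chi(y)|$ for $y\in\bP_0(\A)$, $k\in\cK$ and $K$-characters $\chi$ of $\bP_0$. For a parabolic $K$-subgroup $\bP$, let $\bP(\A)^1$ be the common kernel of the absolute values of its $K$-characters, and put
\[
\delta_\bP(yk):=|\det(\Ad(y)|_{\mathfrak p})|\qquad(y\in\bP(\A),\ k\in\cK).
\]
If $\bP\supset\bP_0$, then $\log\delta_\bP(g)$ is the sum of the roots in the nilradical of $\mathfrak p$, with multiplicities, evaluated at $\xi(g)$. Let $\bP_\alpha$ be the maximal standard parabolic subgroup whose nilradical contains $\alpha\in\Delta$, and let
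\[
\fS_c:=\{g\in\bM(\A)\mid\alpha(\xi(g))\geq-c\text{ for all }\alpha\in\Delta\}.
\]
We use the following standard facts; see \cite{Go}, \cite{Bo} and \cite[Section I.2]{MW}.
\begin{enumerate}[(R1)]
\item The quotient $\bP_0(K)\backslash\bP_0(\A)^1$ is compact, and $\bM(\A)=\bM(K)\fS_c$ for large $c$.
\item For every $c$ there are $C,T>0$ with the following property. If $\gamma\in\bM(K)$ and $g,\gamma g\in\fS_c$, then $\|\xi(\gamma g)-\xi(g)\|\leq C$. Moreover, $\gamma\in\bP_\alpha(K)$ for every $\alpha\in\Delta$ with $\alpha(\xi(g))>T$.
\item For every $c$ and every compact $B$, we have $|\bM(K)\cap gBg^{-1}|\ll\delta_{\bP_0}(g)$ for $g\in\fS_c$.
\item For every parabolic $K$-subgroup $\bP$ and every compact $B$, we have $\vol_\bM(\bP(\A)^1aB)\ll\delta_\bP(a)^{-1}$ for $a\in\bP(\A)$.
\end{enumerate}
Here (R4) comes from Haar measure in Iwasawa coordinates and the finite volume of $\bP(K)\backslash\bP(\A)^1$.
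\end{no}

Given a place $v$, we fix $t\in K_v$ with $q:=|t|_v>1$. For a $K$-cocharacter $\lambda$ we put $a_\lambda:=\lambda(t)^{-1}$, regarded as an adelic point which is trivial outside $v$.

\begin{lemma}\label{Cells}
Let $\bM$ be as above and let $v$ be any place.
\begin{enumerate}[(i)]
\item There is a compact set $C$ with $\bM(\A)=\bigcup_{\lambda\in X_*(\bS_0)}\bM(K)a_\lambda C$.
\item For every compact identity neighbourhood $C$ we have $\vol_\bM(a_\lambda C)\asymp q^{-\rho_{\mathfrak m}(\lambda)}$, uniformly in $\lambda\in X_*(\bS_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The points $\xi(a_\lambda)$ form a lattice. By (R1) there is therefore a compact set $\omega\subset\bP_0(\A)$ such that every $g\in\fS_c$ lies in $\bP_0(K)\omega a_\lambda\cK$ for some $\lambda$ with $\xi(a_\lambda)$ dominant. For such $\lambda$ the sets $a_\lambda^{-1}\omega a_\lambda$ stay in a fixed compact set. This proves (i).

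For (ii), choose among the finitely many $\bP_0\supset\bS_0$ one for which $\xi(a_\lambda)$ is dominant. Then $\delta_{\bP_0}(a_\lambda)=q^{\rho_{\mathfrak m}(\lambda)}$. The upper bound is (R4). The lower bound follows from (R3), which bounds the fibers of $a_\lambda C\to[\bM]$.
\end{proof}

\subsection{Passage to theta series}

\begin{no}
We fix a Levi decomposition $\bH=\bU\rtimes\bL$ over $K$ and a maximal $K$-split torus $\bS$ of $\bL$. The quotient $[\bU]$ is compact, and
\begin{equation}\label{Fibration}
\int_{[\bH]}\phi=\int_{[\bL]}\int_{[\bU]}\phi(ul)\dd u\dd l .
\end{equation}
For a compact set $B\subset\bG(\A)$ we define a function on $[\bG]$ by
\[
\Theta_B(g):=|\{\gamma\in\bH(K)\backslash\Gamma\mid\gamma g\in\bH(\A)B\}| .
\]
Unfolding shows that, for Borel functions $\phi\geq0$ on $[\bG]$,
\begin{equation}\label{Unfold}
\int_{[\bG]}\Theta_B\,\phi=\int_{\bH(\A)\backslash\bH(\A)B}\int_{[\bH]}\phi(hg)\dd h\dd g .
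\end{equation}
\end{no}

\begin{proposition}\label{Transfer}
An arithmetic system is $p$-integrable if and only if $\Theta_B\in L^p([\bG])$ for every compact $B\subset\bG(\A)$.
\end{proposition}
\begin{proof}
Any two arithmetic systems are $\Lambda_W$-systems for a common $W$. By Theorem \ref{ThmA}(i), either all of them are $p$-integrable or none is.

Apply Lemma \ref{Cells}(i) to $\bG$ and $\bL$ at a place in $\Sigma$, and use the compactness of $[\bU]$. We obtain compact sets $W_0\subset G'$ and $C'\subset H'$ with
\[
\bG(\A)=\Gamma(G\times W_0)\quad\text{and}\quad H'=\bH(K)C' .
\]
Let $G$ act on $[\bG]$ by $g.x=xg^{-1}$. For compact $W\supset W_0$, the image $Z(W)$ of $\{e\}\times W$ in $[\bG]$ is a cross section. Its hitting time set from $\Gamma(g,g')$ is $\{\gamma g\mid\gamma\in\Gamma,\ \gamma g'\in W\}$, so it defines an arithmetic system.

Let $B_1\subset G$ be compact and $L=\pi(B_1)$. Since $\Gamma\cap H=\bH(K)$, the value of $n_L$ at $\Gamma(g,g')$ is the number of cosets $\bH(K)\gamma$ with $\gamma g\in HB_1$ and $\gamma g'\in\bH(K)W$. Hence $n_L\leq\Theta_{B_1\times W}$. Conversely, given a compact set $B_2\subset G'$, we have $n_L\geq\Theta_{B_1\times B_2}$ as soon as $W\supset C'B_2$. The proposition follows.
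\end{proof}

\subsection{The invariants $\vartheta(F)$}

\begin{no}
Maximal $K$-split tori of a connected $K$-group are conjugate under its $K$-points. So in \eqref{DefTheta} it suffices to take $\lambda\in X_*(\bS)$. Since $\bL$ has no non-trivial $K$-characters, its roots span $X^*(\bS)\otimes\R$. Therefore $\rho_\fl$ extends to a norm on $X_*(\bS)\otimes\R$.

If a parabolic subgroup $\bQ$ contains the image of $\lambda$, we write $\bQ\supset\lambda$ and
\[
\tau(\lambda,\bQ):=\tr_{\fg/\fq}(\lambda),\qquad\kappa(\lambda,\bQ):=\rho_{\fu/(\fu\cap\fq)}(\lambda).
\]
The ratio in \eqref{DefTheta} is then $(\rho_\fl(\lambda)+\kappa)/\tau$.
\end{no}

\begin{lemma}\label{Finite}
There is a finite set $\mathcal E\subset X_*(\bS)$ such that, for every $F$, it suffices to take $\lambda\in\mathcal E$ in \eqref{DefTheta}. In particular, the minimum is attained if there is an $F$-pair.
\end{lemma}
\begin{proof}
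Consider the weights of $\bS$ in $\fg$; they include $0$ and the roots of $\bL$. The hyperplanes on which two of them agree cut $X_*(\bS)\otimes\R$ into finitely many pointed rational cones. Let $\mathcal E$ contain an integral generator of each edge.

Let $(\lambda,\bQ)$ be an $F$-pair. Write $\lambda=\sum r_i\lambda_i$ with $r_i>0$, where the $\lambda_i\in\mathcal E$ generate the cone having $\lambda$ in its relative interior. Each $\lambda_i$ acts by a scalar on each weight space of $\lambda$ in $\fg$. So $\lambda_i$ normalizes $\fq$, and hence $\bQ\supset\lambda_i$.

The numerator and denominator in \eqref{DefTheta} are linear on the closed cone, and the numerator is non-negative. Hence some $(\lambda_i,\bQ)$ is an $F$-pair whose ratio is at most that of $(\lambda,\bQ)$. For fixed $\lambda_i$ the ratio takes only finitely many values.
\end{proof}

\begin{remark}\label{Hasse}
Fix $\lambda$ and a standard parabolic $K$-subgroup $\bP$. On the $\lambda$-fixed locus in $\bG/\bP$ the function $\tau$ is locally constant. The function $\kappa$ is lower semicontinuous there, because the dimensions of the weight spaces of $\fu\cap\fq$ are upper semicontinuous. So the conditions $\tau>0$ and $\rho_\fl(\lambda)+\kappa\leq\theta\tau$ define a closed $K$-subvariety.

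Let $\mathcal B_p$ be the disjoint union of these varieties over $\lambda\in\mathcal E$ and all $\bP$. Then $\theta\geq\vartheta(F)$ if and only if $\mathcal B_p(F)\neq\emptyset$. This is the variety mentioned after Theorem \ref{ThmB}.
\end{remark}

\section{The necessary condition}\label{SecNec}

We test $\Theta_B$ against a sequence of sets which leave every compact subset of $[\bG]$. Fix a $K$-pair $(\lambda,\bQ)$ with $\lambda\in X_*(\bS)$, and fix any place $v$. Put $a:=a_\lambda$ and $\bU_1:=\bU\cap\bQ$. Choose compact identity neighbourhoods $C_U\subset\bU(\A)$, $C_L\subset\bL(\A)$ and $B\subset\bG(\A)$, and let
\[
A_n:=\bU_1(\A)\,a^nC_UC_L\subset\bH(\A).
\]

\begin{lemma}\label{TestSets}
For $n\geq0$ we have
\[
\vol_\bH(A_n)\gg q^{-n(\rho_\fl(\lambda)+\kappa)}\quad\text{and}\quad\vol_\bG(A_nB)\ll q^{-n\tau}.
\]
\end{lemma}
\begin{proof}
We have $\bU_1(\A)\subset\bQ(\A)^1$. Also $\delta_\bQ(a)=q^\tau$, because $\tr_\fg(\lambda)=0$. So the second estimate is (R4).

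By \eqref{Fibration} and Lemma \ref{Cells}(ii), the first estimate follows from
\begin{equation}\label{UVol}
\vol_\bU\big(\bU_1(\A)\,a^nC_Ua^{-n}\big)\gg q^{-n\kappa}.
\end{equation}
Choose a $\lambda$-stable complement $V$ of $\fu\cap\fq$ in $\fu\otimes K_v$. The map $(u,x)\mapsto u\exp(x)$ from $\bU_1(K_v)\times V$ to $\bU(K_v)$ is an analytic isomorphism near $(e,0)$.

Let $u$ range over a fixed small identity neighbourhood. Let $x$ range over the vectors for which both $x$ and $\Ad(a^{-n})x$ lie in a fixed small ball; these form a set of measure $\asymp q^{-n\kappa}$. At the places other than $v$, take a fixed small identity neighbourhood. If these choices are small enough, the resulting subset of $\bU(\A)$ lies in $\bU_1(\A)a^nC_Ua^{-n}$ and injects into $[\bU]$. This proves \eqref{UVol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(ii)]
Suppose that some arithmetic system is $p$-integrable. Then $\Theta_B\in L^p([\bG])$ by Proposition \ref{Transfer}. Let $\phi_n$ be the indicator function of the image of $A_nB$ in $[\bG]$. By \eqref{Unfold} and H\"older's inequality,
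\[
\vol_\bH(A_n)\ll\int_{[\bG]}\Theta_B\,\phi_n\leq\|\Theta_B\phi_n\|_p\,\vol_\bG(A_nB)^\theta .
\]
Since $\tau>0$, we have $\vol_\bG(A_nB)\to0$. As $p<\infty$, this forces $\|\Theta_B\phi_n\|_p\to0$. Lemma \ref{TestSets} now gives the strict inequality $\theta\tau<\rho_\fl(\lambda)+\kappa$. This holds for every $K$-pair, so $\theta<\vartheta(K)$ by Lemma \ref{Finite}.
\end{proof}

\section{The sufficient condition}\label{SecSuff}

In this section we assume that $0<\theta<\vartheta(K_v)$. The case $p=1$ of Theorem \ref{ThmB}(i) follows from this one, because $\vartheta(K_v)>0$. The notation of \S\ref{Reduction} now refers to $\bM=\bG$, and we fix $c$ as in (R1).

\subsection{Reduction to a height function}

\begin{no}
For $x\in[\bG]$ let
\[
\hgt(x):=\sup\{\delta_{\bP_0}(g)\mid g\in\fS_c,\ \Gamma g=x\}.
\]
By (R2) we have $\hgt(\Gamma g)\asymp\delta_{\bP_0}(g)$ for $g\in\fS_{c'}$, for every fixed $c'$. Right multiplication by an element of a compact set $\Omega$ changes $\xi$ by a bounded amount. Hence
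\begin{equation}\label{Lipschitz}
\hgt(xs)\asymp_\Omega\hgt(x)\qquad(x\in[\bG],\ s\in\Omega).
\end{equation}
\end{no}

\begin{lemma}\label{HeightSuffices}
If $\int_{[\bH]}\hgt^\theta<\infty$, then $\Theta_B\in L^p([\bG])$ for every compact $B$.
\end{lemma}
\begin{proof}
Choose $f\in C_c(\bG(\A))$ with $f\geq0$ and $\int_{\bH(\A)}f(hg)\dd h\geq1$ for $g\in B$. By (R3), the map $g\mapsto xg$ from the support of $f$ to $[\bG]$ has fibers of size $O(\hgt(x))$. The exponent conjugate to $p$ is $p'=1/\theta$. For $\phi\geq0$, equation \eqref{Unfold} and H\"older's inequality give
\[
\int_{[\bG]}\Theta_B\,\phi\leq\int_{[\bH]}\int_{\bG(\A)}f(g)\phi(hg)\dd g\dd h\ll\|\phi\|_{p'}\int_{[\bH]}\hgt(h)^{\theta}\dd h .
\]
The lemma follows by duality.
\end{proof}

\subsection{A local estimate on flag varieties}

\begin{no}
Fix a non-trivial $\lambda\in X_*(\bS)$, and put $a:=a_\lambda$ and $b:=a^{-1}=\lambda(t)$. Let
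\[
\eta(\lambda):=\max_\bQ\big(\theta\,\tau(\lambda,\bQ)-\kappa(\lambda,\bQ)\big),
\]
where $\bQ\supset\lambda$ ranges over the $\bG(K_v)$-conjugates of parabolic $K$-subgroups. Taking $\bQ=\bG$ shows that $\eta(\lambda)\geq0$. The definition of $\vartheta(K_v)$ gives
\begin{equation}\label{Gap}
\eta(\lambda)\leq\frac{\theta}{\vartheta(K_v)}\,\rho_\fl(\lambda).
\end{equation}

Let $U^+<\bU(K_v)$ be the subgroup whose Lie algebra is the sum of the positive weight spaces of $\lambda$. Let $B\subset U^+$ be the exponential of the unit box for a basis of weight vectors. It is a compact symmetric identity neighbourhood with $b^{-1}Bb\subset B$. We normalize Haar measure on $U^+$ so that $B$ has measure $1$.

Put $B_m:=b^{-m}Bb^m$, and call the sets $B_mu$ with $u\in U^+$ the \emph{$m$-balls}. An $m$-ball has measure $q^{-m\rho_\fu(\lambda)}$. It is covered by a number of $(m+1)$-balls which is bounded independently of $m$.
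\end{no}

\begin{proposition}\label{Local}
For every $\eps>0$ there is $C>0$ such that
\[
\int_B\delta_\bP(gua^n)^\theta\dd u\leq Cq^{(\eta(\lambda)+\eps)n}\,\delta_\bP(g)^\theta
\]
for all standard parabolic $K$-subgroups $\bP$, all $g\in\bG(\A)$ and all $n\geq0$.
\end{proposition}

\begin{no}
For the proof we fix $\bP$. Let $d$ be the dimension of the nilradical of $\mathfrak p$, and let $w_\bP\in V:=\bigwedge^d\fg\otimes K_v$ be the wedge product of a basis of it. Decompose $V=\bigoplus V_j$ under $\lambda$, and let $\|\cdot\|$ be the maximum of the absolute values of the coordinates in a basis of weight vectors. Thus $\|b^mw\|=\max_jq^{mj}\|w_j\|$.

The orbit $\mathcal X:=\bG(K_v)[w_\bP]\subset\mathbb P(V)$ is compact. Its points $x$ correspond to the $\bG(K_v)$-conjugates $\bQ_x$ of $\bP$, and $\bQ_x(K_v)$ is the stabilizer of $x$. Suppose that $x\in\mathcal X\cap\mathbb P(V_j)$. Then $\bQ_x\supset\lambda$. Since the nilradical of $\fq_x$ is dual to $\fg/\fq_x$, we have $j=-\tau(\lambda,\bQ_x)$. Writing $\sigma_x:=\rho_{\fu\cap\fq_x}(\lambda)$, we obtain
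\begin{equation}\label{FixedPoint}
-\theta j+\sigma_x\leq\eta(\lambda)+\rho_\fu(\lambda).
\end{equation}
The next lemma says that, near $x$, balls branch no faster than they do in the stabilizer of $x$.
\end{no}

\begin{lemma}\label{Branching}
Let $\eps>0$ and $x\in\mathcal X\cap\mathbb P(V_j)$. There are an integer $N_x\geq1$ and an open neighbourhood $O_x\subset\mathcal X$ of $x$ with the following property. If $m\geq0$, $y\in\mathcal X$, and $A$ is a subset of an $m$-ball with $b^mAy\subset O_x$, then $A$ is covered by at most $q^{(\sigma_x+\eps)N_x}$ balls of level $m+N_x$.
\end{lemma}
\begin{proof}
Let $R$ be the stabilizer of $x$ in $U^+$. It is normalized by $b$, and conjugation by $b$ multiplies its Haar measure by $q^{\sigma_x}$. Choose an open symmetric identity neighbourhood $O'\subset U^+$ with $O'O'\subset B$.

For $N\geq1$, take a maximal family of points $s_i\in R\cap B^2$ for which the sets $(R\cap b^{-N}O'b^N)s_i$ are disjoint. These sets lie in $R\cap B^3$, so the family has $O(q^{\sigma_xN})$ members. We fix $N=N_x$ so large that it has at most $q^{(\sigma_x+\eps)N}$ members. By maximality, the open set
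\[
\Omega:=\bigcup_i(b^{-N}O'O'b^N)s_i\subset\bigcup_iB_Ns_i
\]
contains $R\cap B^2$.

The set $B^2\setminus\Omega$ is compact, and none of its elements fixes $x$. Hence there is an open neighbourhood $O_x$ of $x$ such that every $g\in B^2$ with $gO_x\cap O_x\neq\emptyset$ lies in $\Omega$.

Now fix $u_0\in A$, and let $u\in A$. The element $g:=b^muu_0^{-1}b^{-m}$ lies in $B^2$, and it maps $b^mu_0y\in O_x$ to $b^muy\in O_x$. So $g\in B_Ns_i$ for some $i$. This means that $u\in B_{m+N}(b^{-m}s_ib^m)u_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Local}]
The Iwasawa decomposition gives $\delta_\bP(s)\asymp\|s^{-1}w_\bP\|^{-1}$ for $s\in\bG(K_v)$. It also gives $\delta_\bP(gs)=\delta_\bP(g)\delta_\bP(ks)$ for some $k\in\cK_v$ depending only on $g$. Since $B$ is symmetric, it suffices to show that
\begin{equation}\label{LocalGoal}
\int_B\|b^nuw\|^{-\theta}\dd u\ll q^{(\eta(\lambda)+2\eps)n}
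\end{equation}
for every $\eps>0$, uniformly for $w\in\cK_vw_\bP$.

\smallskip
\noindent\textsc{Step 1: Itineraries.}
Cover each compact set $\mathcal X\cap\mathbb P(V_j)$ by finitely many of the neighbourhoods $O_x$ from Lemma \ref{Branching}, with $x$ in that set. Let $0<\delta<1$. For $u\in B$, write $w'=uw$ and define
\[
I_j(u):=\big\{m\in\{0,\dots,n\}\ \big|\ q^{mi}\|w'_i\|\leq\delta q^{mj}\|w'_j\|\text{ for all }i\neq j\big\}.
\]
These sets are disjoint intervals. For any two non-zero components of $w'$, the ratio of $q^{mi}\|w_i'\|$ to $q^{mj}\|w_j'\|$ lies in $[\delta,\delta^{-1}]$ for only $O_\delta(1)$ values of $m$. So the intervals cover all but $O_\delta(1)$ elements of $\{0,\dots,n\}$.

For $m\in I_j(u)$, the point $b^m[w']\in\mathcal X$ is close to $[w'_j]\in\mathbb P(V_j)$, uniformly as $\delta\to0$. If $\delta$ is small enough, then all these points lie in a single member $O_{x_j}$ of the chosen cover of $\mathcal X\cap\mathbb P(V_j)$. Indeed, along a sequence of counterexamples with $\delta\to0$, the points $[w'_j]$ would accumulate at a point of $\mathcal X\cap\mathbb P(V_j)$. That point is interior to a member of the cover, a contradiction.

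We fix such a $\delta$, and we choose one such $x_j$ for each non-empty $I_j(u)$. We call the data $(I_j,x_j)_j$ the \emph{itinerary} of $u$. There are at most $(n+2)^{O(1)}$ itineraries.

\smallskip
\noindent\textsc{Step 2: One itinerary.}
Let $A\subset B$ be the set of elements with a given itinerary, and let $u\in A$. The ratio $\|b^{m+1}uw\|/\|b^muw\|$ equals $q^j$ if $m,m+1\in I_j$, and it is always bounded above and below. Since $\|uw\|\asymp1$, we get
\[
\|b^nuw\|^{-\theta}\ll\prod_jq^{-\theta j|I_j|}.
\]

Next we cover $A$ by balls of increasing level, starting with the $0$-ball $B$. Suppose that we have reached level $m<n$. If both $m$ and $m+N_{x_j}$ lie in some $I_j$, we apply Lemma \ref{Branching} to the part of $A$ in each ball and pass to level $m+N_{x_j}$. Otherwise we pass to level $m+1$, at the cost of a bounded factor. The second case occurs only a bounded number of times. So $A$ is covered by
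\[
O\Big(\prod_jq^{(\sigma_{x_j}+\eps)|I_j|}\Big)
\]
balls of level $n$, each of measure $q^{-n\rho_\fu(\lambda)}$.

By \eqref{FixedPoint} and $\sum_j|I_j|\leq n+1$, the contribution of $A$ to the integral in \eqref{LocalGoal} is therefore
\[
\ll q^{-n\rho_\fu(\lambda)}\prod_jq^{(-\theta j+\sigma_{x_j}+\eps)|I_j|}\ll q^{(\eta(\lambda)+\eps)n}.
\]
Summing over the polynomially many itineraries proves \eqref{LocalGoal}.
\end{proof}

\subsection{A Margulis inequality}
To pass from the functions $\delta_\bP$ to the height, we weight them so that the largest one is always attained far from the relevant walls. The device is that of \cite{EMM,EM}. For a standard parabolic subgroup $\bP$, let $\Delta_\bP\subset\Delta$ be the simple roots of its Levi subgroup.

\begin{lemma}\label{Weights}
For every $T>0$ there are numbers $\omega_\bP>0$ with the following property. If $g\in\fS_c$ and $\bP$ maximizes $\omega_\bP\delta_\bP(g)$ among the standard parabolic subgroups, then $\alpha(\xi(g))>T$ for all $\alpha\in\Delta\setminus\Delta_\bP$.
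\end{lemma}
\begin{proof}
Let $r=|\Delta|$. We put $\omega_\bP:=e^{-(d_1+\dots+d_i)}$, where $i=|\Delta\setminus\Delta_\bP|$ and $d_1,\dots,d_r>0$ are to be chosen. Set $d_{r+1}:=0$ and $\xi:=\xi(g)$, and let $\bP$ be a maximizer.

Removing a root $\beta$ from $\Delta_\bP$ increases $\log\delta_\bP(g)$ by the value at $\xi$ of a sum of positive roots, one of which is $\beta$. Since $g\in\fS_c$, maximality gives $\beta(\xi)\leq d_{i+1}+C_0$ for all $\beta\in\Delta_\bP$.

Adding a root $\alpha$ to $\Delta_\bP$ decreases $\log\delta_\bP(g)$ by the value at $\xi$ of a sum of positive roots supported on $\Delta_\bP\cup\{\alpha\}$. So maximality gives
\[
d_i\leq C_1\max\big(\alpha(\xi),\,d_{i+1}+C_0\big).
\]
The constants $C_0,C_1>0$ depend only on $\bG$ and $c$. It now suffices to choose $d_i>C_1\max(T,d_{i+1}+C_0)$ successively for $i=r,\dots,1$.
\end{proof}

\begin{proposition}\label{Global}
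For every non-trivial $\lambda\in X_*(\bS)$ and every $\eps>0$,
\[
\int_{[\bU]}\hgt(ua_\lambda^n)^\theta\dd u\ll_{\lambda,\eps}q^{(\eta(\lambda)+\eps)n}\qquad(n\geq0).
\]
\end{proposition}
\begin{proof}
Write $a=a_\lambda$ and $\eta=\eta(\lambda)$, and let $C$ be the constant of Proposition \ref{Local} for $\eps/2$. We make the following choices in order:
\begin{itemize}
\item an integer $N\geq1$ with $2^{|\Delta|}C\leq q^{\eps N/2}$;
\item a number $c'\geq c$ with $\fS_cBa^N\subset\fS_{c'}$;
\item the number $T$ given by (R2) for $c'$;
\item the weights $\omega_\bP$ given by Lemma \ref{Weights} for $T$.
\end{itemize}
Put
\[
\Phi(g):=\max_\bP\omega_\bP\delta_\bP(g)\quad\text{and}\quad\Psi(x):=\sup\{\Phi(g)\mid g\in\fS_c,\ \Gamma g=x\}.
\]
Since $\delta_\bP\ll\delta_{\bP_0}$ on $\fS_c$, we have $\Psi\asymp\hgt$, with constants depending on the weights.

Let $g\in\fS_c$ and $s\in Ba^N$. We claim that $\Psi(\Gamma gs)\leq\Phi(gs)$. Let $g'=\gamma gs\in\fS_c$ with $\gamma\in\Gamma$, and let $\bP$ attain the maximum in $\Phi(g')$. Both $g'$ and $gs$ lie in $\fS_{c'}$. By Lemma \ref{Weights} and (R2), we have $\gamma\in\bP_\alpha(K)$ for all $\alpha\notin\Delta_\bP$, so $\gamma\in\bP(K)$. The product formula gives $\delta_\bP(g')=\delta_\bP(gs)$. Hence $\Phi(g')\leq\Phi(gs)$, which proves the claim.

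Now let $x=\Gamma g$ with $g\in\fS_c$. By the claim and Proposition \ref{Local},
\[
\int_B\Psi(xua^N)^\theta\dd u\leq\sum_\bP\omega_\bP^\theta\int_B\delta_\bP(gua^N)^\theta\dd u\leq q^{(\eta+\eps)N}\Psi(x)^\theta .
\]
Iterating $m$ times gives
\[
\int_B\dots\int_B\Psi(xu_1a^N\cdots u_ma^N)^\theta\dd u_1\cdots\dd u_m\leq q^{(\eta+\eps)Nm}\Psi(x)^\theta .
\]
We integrate this over $x\in[\bU]$. On the right, $\Psi$ is bounded because $[\bU]$ is compact. On the left, $u_1a^N\cdots u_ma^N\in\bU(K_v)a^{Nm}$, so invariance of the measure on $[\bU]$ turns the integral into $\int_{[\bU]}\Psi(ua^{Nm})^\theta\dd u$. This proves the proposition for $n=Nm$. The general case follows from \eqref{Lipschitz}.
\end{proof}

\subsection{Summation over cocharacters}

\begin{proof}[Proof of Theorem \ref{ThmB}(i)]
By Proposition \ref{Transfer} and Lemma \ref{HeightSuffices}, we must show that $\int_{[\bH]}\hgt^\theta<\infty$. Write $|\lambda|:=\rho_\fl(\lambda)$. By \eqref{Fibration}, Lemma \ref{Cells} for $\bL$, and \eqref{Lipschitz},
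\begin{equation}\label{Sum}
\int_{[\bH]}\hgt^\theta\ll\sum_{\lambda\in X_*(\bS)}q^{-|\lambda|}\int_{[\bU]}\hgt(ua_\lambda)^\theta\dd u .
\end{equation}
If $\bS$ is trivial, the sum has one term and we are done.

Otherwise, iterating \eqref{Lipschitz} along a basis of $X_*(\bS)$ gives a constant $C_2$ with
\[
\hgt(xa_{\lambda'})\leq q^{C_2|\lambda'|}\hgt(x)\qquad(x\in[\bG],\ \lambda'\in X_*(\bS)).
\]
Given $\eps>0$, choose finitely many non-trivial cocharacters $\lambda_i$ whose directions are $\eps$-dense in the unit sphere. Every $\lambda$ can then be written as $n\lambda_i+\lambda'$, with $n\leq n|\lambda_i|\leq|\lambda|$ and $|\lambda'|\leq\eps|\lambda|+O_\eps(1)$.

Put $s:=\theta/\vartheta(K_v)<1$. By Proposition \ref{Global} and \eqref{Gap},
\[
\int_{[\bU]}\hgt(ua_\lambda)^\theta\dd u\ll_\eps q^{C_2\eps|\lambda|}\,q^{(s|\lambda_i|+\eps)n}\leq q^{(s+(C_2+1)\eps)|\lambda|}.
\]
For small $\eps$ we have $s+(C_2+1)\eps<1$, and the sum in \eqref{Sum} converges.
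\end{proof}

\section{Explicit exponents}\label{SecExplicit}

\subsection{Comparison of local and global invariants}

\begin{proof}[Proof of Theorem \ref{ThmC}]
(iii) For every non-trivial $\lambda$, the parabolic subgroup with $\fq=\bigoplus_{j\leq0}\fg_j$ gives a $K$-pair with ratio $\rho_\fh(\lambda)/\rho_\fg(\lambda)$. Since $\rho_\fg=\rho_\fh+\rho_{\fg/\fh}$, the inequality $\theta<\rho_\fh/\rho_\fg$ is equivalent to $(p-1)\rho_{\fg/\fh}<\rho_\fh$. So \eqref{Reductive} is necessary by Theorem \ref{ThmB}(ii).

For any $K_v$-pair, the space $\fg/\fq$ is an extension of $\fg/(\fu+\fq)$ by $\fu/(\fu\cap\fq)$. Hence
\begin{equation}\label{Crude}
\tau\leq\rho_{\fg/\fq}(\lambda)\leq\kappa+\rho_{\fg/\fu}(\lambda).
\end{equation}
As $\rho_{\fg/\fu}=\rho_\fl+\rho_{\fg/\fh}\geq\rho_\fl$, the ratio of the pair is at least $\rho_\fl(\lambda)/\rho_{\fg/\fu}(\lambda)$. This exceeds $\theta$ if $(p-1)\rho_{\fg/\fh}(\lambda)<\rho_\fl(\lambda)$. We apply this to a minimizing pair and invoke Theorem \ref{ThmB}(i).

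\smallskip
(i) This is the case $\fl=\fh$ of (iii).

\smallskip
(ii) By Theorem \ref{ThmB}, it suffices to replace any $K_v$-pair $(\lambda,\bQ)$ by a $K$-pair with $\lambda$ in $\bT$ and $\bQ\supset\bT$, without increasing the ratio.

The torus $\bT$ is a maximal $K$-split torus of $\bT\bH$. After conjugating the pair by an element of $(\bT\bH)(K)$, which preserves $\bH$, $\bU$ and the ratio, we may assume that $\lambda$ lies in $\bT$. Choose $\lambda'\in X_*(\bT)$ separating the weights of $\bT$ in $\fg$. Let $\bQ'$ be the limit of $\lambda'(z)\bQ\lambda'(z)^{-1}$ in the flag variety as $z\to0$ in $K_v$.

Since $\bT$ commutes with $\lambda$ and normalizes $\bU$, the functions $\tau$ and $\kappa$ are constant along this family. By Remark \ref{Hasse}, in the limit $\tau$ is unchanged and $\kappa$ can only decrease.

The Lie algebra $\fq'$ is stable under $\lambda'$, hence under $\bT$, and so $\bQ'\supset\bT$. By assumption, $\bT$ is a maximal $K_v$-split torus. A parabolic $K_v$-subgroup containing it is therefore the parabolic subgroup attached to a cocharacter of $\bT$. Hence $\bQ'$ is defined over $K$.
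\end{proof}

\begin{proof}[Proof of Corollary \ref{CorD}]
The first statement holds because $\vartheta(K_v)>0$.

Assume (a). By Lemma \ref{Cells}(i), the quotient $[\bH]$ is compact, so $\bH(\A)=\bH(K)(C\times C')$ for compact sets $C$ and $C'$. If $W\supset C'$, then $H=(\Lambda_W\cap H)C$, which is (b). Next, (b) implies (c) by Theorem \ref{ThmA}(iii), after enlarging $W$. Clearly (c) implies (d).

Assume (d), and suppose that $\lambda$ is a non-trivial $K$-cocharacter of $\bH$. Theorem \ref{ThmC}(iii) gives $\rho_{\fg/\fh}(\pm\lambda)=0$. So $\fh$ contains all weight spaces $\fg_j$ with $j\neq0$. The subalgebra which these generate is a non-zero ideal defined over $K$. Hence $\fh=\fg$, a contradiction.
\end{proof}

\subsection{Examples}
We now verify the four rows of Example \ref{Table}.

\begin{example}[Flags]
Let $V_i$ be the standard representation of the block $\SL_{n_i}$. Up to trivial summands, $\fg/\fh$ is the sum of the spaces $\mathrm{Hom}(V_i,V_j)$ with $i<j$. Therefore $\rho_{\fg/\fh}\leq\sum_i(n-n_i)\rho_{V_i}$.

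If $y_1,\dots,y_{n_i}$ are the weights on $V_i$, then their sum is zero, so
\[
\sum_{k,l}(y_k-y_l)^+\geq n_i\sum_ky_k^+ .
\]
Thus $\rho_\fl\geq\sum_in_i\rho_{V_i}$, and Theorem \ref{ThmC}(iii) gives $p$-integrability for $p<n/(n-m)$.

Conversely, let $\lambda$ have weights $(1-m,1,\dots,1)$ on a block of size $m$ and be trivial on the other blocks. Let $\bQ$ be the stabilizer of the span of the preceding blocks and the first basis vector of this block. Then $\kappa=0$, $\rho_\fl(\lambda)=m(m-1)$ and $\tau=n(m-1)$. Hence $\vartheta(K)\leq m/n$.
\end{example}

\begin{example}[Lagrangians]
Let $V$ be the Lagrangian preserved by $\bH$. Then $\rho_{\fg/\fh}=\rho_{\Sym^2V}$ is convex, while $\rho_\fl$ is linear on a Weyl chamber. The edges of the chamber are generated by the cocharacters with weight $n-j$ repeated $j$ times and weight $-j$ repeated $n-j$ times, where $1\leq j<n$. On these,
\[
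\rho_{\Sym^2V}=j(n-j)\big(\max(j,n-j)+1\big)\leq nj(n-j)=\rho_\fl .
\]
So the system is $p$-integrable for $p<2$.

Conversely, take $\lambda=(1-n,1,\dots,1)$, and let $\bQ$ be the stabilizer of the first basis line of $V$. Then $\kappa=0$, $\rho_\fl(\lambda)=n(n-1)$ and $\tau=2n(n-1)$. Hence $\vartheta(K)\leq\frac12$, and square-integrability fails.
\end{example}

\begin{remark}\label{Question}
Let $K=\mathbb Q$, and let $\bH$ be the stabilizer of a highest weight vector. The necessary condition for square-integrability in \cite{Pf} is that $(\bH\cap w\bH w^{-1})^\circ$ has no non-trivial $\mathbb Q$-characters, for every element $w$ of the Weyl group.

This condition holds in the Lagrangian example. Indeed, if $\dim(V\cap wV)=j$, then the joint stabilizer of $V$ and $wV$ has Levi factor $\mathrm{GL}_j\times\mathrm{GL}_{n-j}$. It acts on the two Pl\"ucker vectors by $\det_1\det_2$ and $\det_1\det_2^{-1}$. So $(\bH\cap w\bH w^{-1})^\circ$ is an extension of $\SL_j\times\SL_{n-j}$ by a unipotent group.

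Nevertheless, the transform on $\Sp_{2n}(\mathbb Z)\backslash\Sp_{2n}(\R)$ does not take values in $L^2$ for any $n\geq2$. Thus the condition is not sufficient.
\end{remark}

\begin{example}[Affine quadrics]
Here $\fg/\fh$ is the standard representation of $\SO_{d-1}$. Suppose that $\lambda$ acts on it with weights $\pm y_1,\dots,\pm y_r$ and zeros, where $y_1\geq\dots\geq y_r\geq0$. Then
\[
\rho_{\fg/\fh}(\lambda)=\sum_iy_i\quad\text{and}\quad\rho_\fh(\lambda)=\sum_i(d-1-2i)y_i .
\]
The quotient $\rho_\fh/\rho_{\fg/\fh}$ is smallest when all $y_i$ are equal, and its value there is $d-2-r$. Theorem \ref{ThmC}(i) gives the range $p<d-1-r$.
\end{example}

\begin{example}[The group $\mathrm G_2$]
Let $\alpha$ and $\beta$ be the short and long simple roots. It suffices to consider $\lambda=\beta^\vee$ and, by Theorem \ref{ThmC}(ii), parabolic subgroups containing $\bT$. The roots
\[
\alpha,\quad\alpha+\beta,\quad2\alpha+\beta,\quad3\alpha+\beta,\quad3\alpha+2\beta
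\]
of $\bU$ have weights $-1,1,0,-1,1$. So $\rho_\fl=\rho_\fu=2$ and $\rho_{\fg/\fu}=4$. By \eqref{Crude} we have $\tau\leq\kappa+4$, so the ratio $(2+\kappa)/\tau$ is at least $3/5$ when $\kappa\geq1$.

If $\kappa=0$ and $\tau=4$, then the roots of $\fg/\fq$ would be $\beta$, $-\alpha$, $-3\alpha-\beta$ and at most one of $\pm(2\alpha+\beta)$. This is impossible, since proper parabolic subgroups have codimension at least $5$. So for $\kappa=0$ the ratio is at least $2/3$.

Finally, let $\fg/\fq$ consist of the five roots making an obtuse angle with $\alpha$. Then $\tau=5$ and $\kappa=1$. Hence $\vartheta(K)=3/5$, and the range is $p<5/2$.

The two bounds of Theorem \ref{ThmC}(iii) only place the critical exponent between $2$ and $3$ here. So the parabolic subgroups in \eqref{DefTheta} are really needed.
\end{example}

\begin{thebibliography}{KKLM}

\bibitem[BK]{BK} Y. Benoist and T. Kobayashi, \emph{Tempered reductive homogeneous spaces}, J. Eur. Math. Soc. 17 (2015).

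\bibitem[BH]{BH} M. Bj\"orklund and T. Hartnick, \emph{Siegel-Radon transforms of transverse dynamical systems}, arXiv:2505.05980.

\bibitem[BHK]{BHK} M. Bj\"orklund, T. Hartnick and Y. Karasik, \emph{Intersection spaces and multiple transverse recurrence}, arXiv:2108.09064.

\bibitem[Bo]{Bo} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem[DRS]{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. 71 (1993).

\bibitem[EK]{EK} M. Einsiedler and S. Kadyrov, \emph{Entropy and escape of mass for $\SL_3(\mathbb Z)\backslash\SL_3(\R)$}, Israel J. Math. 190 (2012).

\bibitem[EM]{EM} A. Eskin and G. Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, in: Random walks and geometry, de Gruyter, 2004.

\bibitem[EMM]{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).

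\bibitem[Go]{Go} R. Godement, \emph{Domaines fondamentaux des groupes arithm\'etiques}, S\'eminaire Bourbaki, Exp. 257 (1962/63).

\bibitem[Hr]{Hr} E. Hrushovski, \emph{Beyond the Lascar group}, arXiv:2011.12009.

\bibitem[KKLM]{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G. Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. 133 (2017).

\bibitem[Ma]{Ma} S. Machado, \emph{The definitions of approximate lattices}, arXiv:2310.10256.

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[Pf]{Pf} R. Pfitscher, \emph{Integrability of Siegel transforms and an application}, arXiv:2511.15568.

\bibitem[We]{Weil} A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. 113 (1965).

\end{thebibliography}

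\end{document}
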